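\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Fail}{\textsc{Fail}}

\title{Strongly Polynomial Approximate Forster Transforms\\ by Inverting One Random Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Forster transform is a linear change of coordinates after which the directions of a given set of points are isotropic. Diakonikolas, Tzamos and Kane proved that a randomized strongly polynomial algorithm can either find an approximate Forster transform or exhibit a subspace that rules out an exact one. We give a short and elementary proof of their theorem. We form a square matrix whose columns are tensor products of the input points with random integer vectors. If it is singular, any minimal dependent set of columns yields the subspace. If it is invertible, the row norms of its inverse are weights at which the standard potential is near its infimum, with a gap that is independent of the numbers in the input. Multiplicative updates of one fixed size then finish the job. The proof needs no eigendecomposition, no search for a step length and no rounding of iterates.
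\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Forster Transforms and Their Computation}

A Forster transform spreads the directions of a dataset evenly while keeping all of its linear dependencies. It is a basic tool in functional analysis~\cite{Barthe98}, communication complexity~\cite{Forster02}, frame theory~\cite{HM19} and learning theory~\cite{HM13,DKT21,DTK23}.

\begin{definition}[Approximate Forster Transform]
Let $X$ be a set of $n$ nonzero points in $\R^d$. For an invertible $A\in\R^{d\times d}$, put
\[
M_A(X)=\frac1n\sum_{x\in X}\frac{(Ax)(Ax)^\top}{\|Ax\|_2^2}\;.
\]
We call $A$ an \emph{$\eps$-approximate Forster transform} of $X$ if $\frac{1-\eps}{d}I\preceq M_A(X)\preceq\frac{1+\eps}{d}I$, and a \emph{Forster transform} if $M_A(X)=I/d$.
\end{definition}

\paragraph{Existence}
Call a subspace $W\subseteq\R^d$ \emph{dense} if $|X\cap W|>(n/d)\dim(W)$. A dense subspace is necessarily proper, and it certifies that $X$ has no Forster transform. Indeed, if $P$ is the orthogonal projection onto $AW$, then $\tr(PM_A(X))\ge|X\cap W|/n>\tr(P)/d$.

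\paragraph{Efficient Computability}
Approximate transforms can be found by minimizing a convex function introduced by Barthe~\cite{Barthe98}. This has been done with the ellipsoid method~\cite{HM13}, first-order methods~\cite{AKS20} and Newton's method~\cite{JLT25}. The operation counts of these algorithms depend on the bit length or the conditioning of the input. An algorithm is \emph{strongly polynomial} if its number of arithmetic operations and comparisons has a polynomial bound free of such dependence, and all numbers it computes have polynomial bit length~\cite{GLS88}.

Diakonikolas, Tzamos and Kane~\cite{DTK23} gave the first such algorithm for our problem and used it to learn halfspaces. Dadush and Ramachandran~\cite{DR24} later simplified and strengthened their result. Both proofs have to find steps of unbounded length, and then repair the bit complexity after each step. This suggests a question:
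\begin{center}
\emph{Can a suitable starting point make the plain fixed-step iteration strongly polynomial?}
\end{center}
We show that it can, and that one matrix inversion finds such a point.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{DTK23} (Theorem~1.5 in the arXiv version). Below, $b$ bounds the bit length of the input numbers.

\begin{theorem}[Strongly Polynomial Approximate Forster Transforms]\label{thm:main}
There is a randomized algorithm with the following guarantee. Given a set $X$ of $n$ nonzero points in $\R^d$ and $\eps\in(0,1)$, with probability at least $1-2^{-nd}$ it returns either an $\eps$-approximate Forster transform of $X$ or a proper subspace $W$ with $|X\cap W|>(n/d)\dim(W)$. Otherwise it reports failure; it never returns an incorrect answer. It performs $\poly(n,d,1/\eps)$ arithmetic operations and comparisons. On rational input, all numbers it computes are rationals with $\poly(n,d,1/\eps,b)$ bits.
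\end{theorem}

The set $X$ may be a multiset, and it need not span $\R^d$. Since failures are reported, repetition makes their probability as small as desired. The halfspace learners of~\cite{DTK23} use the theorem as a black box, so they can be run with our algorithm.

\subsection{Our Techniques}

\paragraph{Overview of the Algorithm}
Take $d$ copies of each point, obtaining $x_1,\dots,x_m$ with $m=nd$, and give $x_j$ a weight $w_j>0$. It is well known that a Forster transform can be read off from weights that equalize the leverage scores. If some score is too small, multiplying that weight by a fixed number $1+\eta$ lowers Barthe's potential $\Phi$ by a fixed factor. The number of updates is therefore governed by $\log(\Phi(w)/\inf\Phi)$ at the starting point $w$. From unit weights this quantity can grow with $b$, and this is the only reason the iteration is not strongly polynomial.

\paragraph{The Starting Point}
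Choose random integer vectors $g_1,\dots,g_m\in\R^n$, and let $H$ be the $m\times m$ matrix with columns $g_j\otimes x_j$. Suppose that $H$ is invertible. We let $w_j$ be the $\ell_1$-norm of the $j$-th row of $H^{-1}$, and show that $\log(\Phi(w)/\inf\Phi)=O(m^2)$.

Each minor of $H$ is an affine function of each single random coordinate. An affine function at a random integer is almost always at least as large as its slope in absolute value, \emph{whatever its coefficients are}. This is where the dependence on the input disappears. By Cramer's rule, the derivatives of each row of $H^{-1}$ are then at most twice as large as the row itself. But these derivatives are multiples of rows of $H^{-1}$. Comparing norms gives exactly the inequalities between the weights that bound $\Phi(w)$. When $H$ is singular, the same property of the minors produces a dense subspace.

\subsection{Related Work}

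\paragraph{Comparison to Earlier Strongly Polynomial Algorithms}
The algorithm of~\cite{DTK23} updates the matrix $A$ directly. It needs a two-case analysis of the step, an approximate eigendecomposition with multiplicative error, and an iterative procedure for rounding matrices.

The simplest proof we know of is that of~\cite{DR24}, which works with weights and leverage scores, as we do. Each of its iterations scales up a set of weights chosen by a gap in the scores. The step length is found by the Newton--Dinkelbach method. That method is started from an estimate of a sum of small eigenvalues, which comes from a search for a column subset of large determinant. A regularization step, analyzed through a condition measure of the input, then rounds the weights. Our proof uses none of these components. It also dispenses with the rounding operation that~\cite{DR24} add to the arithmetic model; see~\cite{DKNOV26} for a discussion of this distinction. On the other hand, the theorem of~\cite{DR24} goes beyond Theorem~\ref{thm:main}: it is deterministic, allows general marginals, and has a $\log(1/\eps)$ dependence. We do not reprove those extensions.

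\paragraph{Origins of the Ingredients}
The plan of preprocessing once and then running a simple iteration comes from Linial, Samorodnitsky and Wigderson~\cite{LSW00}. For doubly stochastic matrix scaling, they preprocess with a maximum-weight matching and then run Sinkhorn's iteration. The potential is Barthe's, and Section~\ref{sec:balance} is a routine descent argument of the kind found in~\cite{LSW00,AKS20}. The link between leverage scores and Forster transforms is explained in~\cite{DR24,JLT25}.

The matrix $H$ is the usual randomized representation of a union of linear matroids~\cite{NSV94}, in the tradition of Lov\'asz~\cite{Lovasz79}. Our singular case is an algebraic form of Edmonds' matroid partition theorem~\cite{Edmonds65}. Barvinok~\cite{Barvinok99} used random determinants to estimate permanents and mixed discriminants within exponential factors. Cygan, Gabow and Sankowski~\cite{CGS15} used derivatives of such determinants to solve weighted path and matching problems. The step that we believe to be new is reading near-optimal weights off $H^{-1}$ (Lemma~\ref{lem:upper}).

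\subsection{Organization}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:balance} turns good weights into a transform, and Section~\ref{sec:init} finds good weights. Section~\ref{sec:full} combines the two and bounds the running time. Section~\ref{sec:conc} lists some open questions.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation}
Throughout, $m=nd$, and $x_1,\dots,x_m$ is a list in which every point of $X$ appears $d$ times. Averaging over this list instead of $X$ leaves $M_A(X)$ unchanged. We write $[k]=\{1,\dots,k\}$, $e_s$ for a standard basis vector, and $\otimes$ for the Kronecker product. For \emph{weights} $w\in\R^m_{>0}$, define
\[
S(w)=\sum_{j=1}^m w_j^2\,x_jx_j^\top\;,\qquad
\Phi(w)=\frac{\det(S(w))^n}{\prod_{j=1}^m w_j^2}\;,\qquad
\ell_j(w)=w_j^2\,x_j^\top S(w)^{-1}x_j\;.
\]
We call $\Phi$ the \emph{potential} and the $\ell_j$ the \emph{leverage scores}. The scores are used only when $X$ spans $\R^d$, in which case $S(w)\succ0$ and $\Phi(w)>0$.

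\begin{definition}[Good Weights]
Weights $w$ are \emph{good} if $\Phi(w)\le e^{10m^2}\,\Phi(w')$ for all $w'\in\R^m_{>0}$.
\end{definition}

Apart from textbook linear algebra, we rely only on the fact that Gaussian elimination is strongly polynomial.

\begin{fact}[\cite{Edmonds67}; see {\cite[Section~1.4]{GLS88}}]\label{fact:gauss}
The following can be computed in strongly polynomial time: the rank of a matrix; the inverse of an invertible matrix; and, for $S\succ0$, an invertible matrix $L$ such that $LSL^\top$ is diagonal.
\end{fact}

\section{Approximate Forster Transform from Good Weights}\label{sec:balance}

This section assumes that $X$ spans $\R^d$ and analyzes the fixed-step iteration.

\begin{proposition}\label{prop:balance}
Any matrix returned by \textup{\textsc{Balance}} is an $\eps$-approximate Forster transform of $X$. If the initial weights are good, then \textup{\textsc{Balance}} does not fail.
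\end{proposition}

\subsection{Algorithm Pseudocode}

The first loop raises small leverage scores. The remaining lines compute a rational substitute for $S(w)^{-1/2}$.

\begin{algorithm}[H]
\caption{From weights to a transform}\label{alg:balance}
\begin{algorithmic}[1]
\Function{Balance}{points $X$, weights $w$, accuracy $\eps$}
\State Set $\eta\gets1/\lceil10d/\eps\rceil$ and $T\gets5m^2/\eta^2$.
\While{some $i\in[m]$ has $n\,\ell_i(w)<1-3\eta$}
  \If{$T$ updates have already been made} \Return \Fail
  \EndIf
  \State Update $w_i\gets(1+\eta)w_i$.
\EndWhile
\State Find an invertible $L$ such that $LS(w)L^\top$ is diagonal.
\For{$k=1$ to $d$}
  \State Let $r_k$ be the $k$-th row of $L\,[\,w_1x_1\ \cdots\ w_mx_m\,]$, and set $a_k\gets1/\|r_k\|_1$.
  \While{$a_k^2\|r_k\|_2^2<1$} $a_k\gets(1+\eta)a_k$\label{line:root}
  \EndWhile
\EndFor
\State \Return $A=\diag(a_1,\dots,a_d)\,L$
\EndFunction
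\end{algorithmic}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:balance}}

\begin{lemma}\label{lem:progress}
Each update of a weight multiplies $\Phi$ by at most $e^{-2\eta^2}$.
\end{lemma}

\begin{proof}
Let $\tau=(1+\eta)^2-1\in[2\eta,3\eta]$, so that $n\ell_i<1-\tau$ before the update. The update adds $\tau w_i^2x_ix_i^\top$ to $S(w)$, which multiplies its determinant by $1+\tau\ell_i$. Since $\ln(1+\tau)\ge\tau-\tau^2/2$, the potential is multiplied by
\[
\frac{(1+\tau\ell_i)^n}{1+\tau}\le\exp\big(\tau(1-\tau)-\tau+\tau^2/2\big)=e^{-\tau^2/2}\le e^{-2\eta^2}\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
If the algorithm fails, then $T+1$ successive updates are possible. By Lemma~\ref{lem:progress} they multiply $\Phi$ by less than $e^{-2\eta^2T}=e^{-10m^2}$, so the initial weights were not good.

Suppose it does not fail, and write $S=S(w)$ for the final weights. The diagonal entries of $LSL^\top$ are the numbers $\|r_k\|_2^2>0$. The quantity $a_k^2\|r_k\|_2^2$ starts in $[1/m,1]$. Hence Line~\ref{line:root} stops after $O(1+\eta^{-1}\log m)$ steps, leaving this quantity in $[1,(1+\eta)^2]$. Thus $A$ is invertible and
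\[
I\preceq ASA^\top\preceq(1+\eta)^2I\;.
\]
The left inequality is equivalent to $A^\top A\succeq S^{-1}$, so $w_j^2\|Ax_j\|_2^2\ge\ell_j(w)\ge(1-3\eta)/n$ for every $j$. Therefore
\[
M_A(X)=\frac1m\sum_{j=1}^m\frac{w_j^2\,Ax_jx_j^\top A^\top}{w_j^2\|Ax_j\|_2^2}
\preceq\frac{ASA^\top}{d(1-3\eta)}
\preceq\frac{(1+\eta)^2}{d(1-3\eta)}\,I
\preceq\frac{1+8\eta}{d}\,I
\preceq\frac{1+\eps/d}{d}\,I\;,
\]
where we used $\eta\le\eps/(10d)\le1/10$. As $\tr(M_A(X))=1$, every eigenvalue of $M_A(X)$ is also at least $1-(d-1)(1+\eps/d)/d\ge(1-\eps)/d$.
\end{proof}

\section{Good Weights in Strongly Polynomial Time}\label{sec:init}

This section contains the main step of the proof. Here $X$ is arbitrary.

\begin{proposition}\label{prop:init}
With probability at least $1-2^{-m}$, \textup{\textsc{Initialize}} returns a dense subspace or good weights.
\end{proposition}

\subsection{Algorithm Pseudocode}

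\begin{algorithm}[H]
\caption{Finding good weights or a dense subspace}\label{alg:init}
\begin{algorithmic}[1]
\Function{Initialize}{points $X$}
\State Draw $g_1,\dots,g_m$ independently and uniformly from $[N]^n$, where $N=2^{5m}$.
\State Let $H$ be the $m\times m$ matrix whose $j$-th column is $g_j\otimes x_j$.
\If{$H$ is singular}
  \State Find an inclusion-minimal set $C\subseteq[m]$ of linearly dependent columns.
  \State \Return $W=\spn\{x_j:j\in C\}$
\Else
  \State Let $y_1^\top,\dots,y_m^\top$ be the rows of $H^{-1}$.
  \State \Return $w=(\|y_1\|_1,\dots,\|y_m\|_1)$
\EndIf
\EndFunction
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:init}}

Regard the minors of $H$ as polynomials in the coordinates of $g=(g_1,\dots,g_m)$. For $j\in[m]$ and $s\in[n]$, let $\partial_{js}$ be the derivative with respect to the $s$-th coordinate of $g_j$. This coordinate occurs only in column $j$, and the derivative of that column is $e_s\otimes x_j$. Call $g$ \emph{stable} if
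\begin{equation}\label{eq:stable}
|\partial_{js}\,p(g)|\le|p(g)|\qquad\text{for every minor $p$ of $H$ and all $j\in[m]$, $s\in[n]$.}
\end{equation}

\begin{lemma}\label{lem:stable}
The random $g$ is stable with probability at least $1-2^{-m}$.
\end{lemma}

\begin{proof}
Fix $p,j,s$, and fix all coordinates of $g$ except the $s$-th coordinate $t$ of $g_j$. A determinant is linear in each column, so $p=\alpha t+\beta$ for some constants $\alpha,\beta$. Inequality~\eqref{eq:stable} fails only if $\alpha\ne0$ and $|t+\beta/\alpha|<1$, which holds for at most two integers $t$. There are at most $4^m$ minors and at most $m^2$ pairs $(j,s)$. The total failure probability is therefore at most $2m^24^m/N\le2^{-m}$.
\end{proof}

It remains to show that the algorithm succeeds whenever $g$ is stable.

\subsubsection{Case I: The matrix $H$ is singular}

\begin{lemma}\label{lem:singular}
If $g$ is stable and $H$ is singular, then the returned subspace $W$ is dense.
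\end{lemma}

\begin{proof}
Let $E$ be the span of the columns in $C$, and fix $j\in C$ and $s\in[n]$. By minimality, the columns in $C\setminus\{j\}$ form a basis of $E$. All $|C|\times|C|$ minors on the columns $C$ vanish at $g$, so by~\eqref{eq:stable} their derivatives $\partial_{js}$ vanish too. These derivatives are the same minors with column $j$ replaced by $e_s\otimes x_j$. The columns thus remain dependent after this replacement, which means that $e_s\otimes x_j\in E$.

As $j\in C$ and $s\in[n]$ were arbitrary, $\R^n\otimes W\subseteq E$. Hence
\[
n\dim(W)\le\dim(E)<|C|\le d\,|X\cap W|\;.\qedhere
\]
\end{proof}

\subsubsection{Case II: The matrix $H$ is invertible}

We bound the potential from both sides in terms of $\det(H)^2$. The lower bound holds for all weights.

\begin{lemma}\label{lem:lower}
If $H$ is invertible, then $X$ spans $\R^d$, and $\Phi(w')\ge(nN^2)^{-m}\det(H)^2$ for every $w'\in\R^m_{>0}$.
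\end{lemma}

\begin{proof}
Since $g_jg_j^\top\preceq nN^2I_n$, we have
\[
0\prec H\,\diag(w')^2H^\top=\sum_{j=1}^m(w'_j)^2\,(g_jg_j^\top)\otimes(x_jx_j^\top)\preceq nN^2\,\big(I_n\otimes S(w')\big)\;.
\]
So $S(w')\succ0$. Taking determinants gives $\det(H)^2\prod_j(w'_j)^2\le(nN^2)^m\det(S(w'))^n$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $g$ is stable and $H$ is invertible, then the returned weights satisfy $\Phi(w)\le(4mn)^m\det(H)^2$.
\end{lemma}

\begin{proof}
The weights are positive because $H^{-1}$ has no zero row. By Cramer's rule, each entry $q$ of $H^{-1}$ equals $\pm p/\det H$ for a minor $p$. The quotient rule and~\eqref{eq:stable} give $|\partial_{js}q|\le2|q|$. Summing along row $i$ yields $\|\partial_{js}y_i\|_1\le2w_i$.

On the other hand, $\partial_{js}H^{-1}=-H^{-1}(\partial_{js}H)H^{-1}$ and $\partial_{js}H=(e_s\otimes x_j)e_j^\top$. Row $i$ of this identity reads
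\[
\partial_{js}y_i=-\langle y_i,e_s\otimes x_j\rangle\,y_j\;.
\]
Taking $\ell_1$-norms, we obtain the key inequality
\begin{equation}\label{eq:key}
|\langle y_i,e_s\otimes x_j\rangle|\,w_j\le2w_i\qquad\text{for all $i,j\in[m]$ and $s\in[n]$.}
\end{equation}
Now consider the positive semidefinite matrix $K=H^{-1}\big(I_n\otimes S(w)\big)H^{-\top}$. By~\eqref{eq:key},
\[
K_{ii}=\sum_{j=1}^m\sum_{s=1}^n w_j^2\,\langle y_i,e_s\otimes x_j\rangle^2\le4mn\,w_i^2\;.
\]
Hadamard's inequality $\det K\le\prod_iK_{ii}$ then gives $\det(S(w))^n/\det(H)^2\le(4mn)^m\prod_iw_i^2$, as claimed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:init}]
By Lemma~\ref{lem:stable}, we may assume that $g$ is stable. If $H$ is singular, apply Lemma~\ref{lem:singular}. Otherwise, Lemmas~\ref{lem:lower} and~\ref{lem:upper}, together with $4mn^2\le4m^3\le8^m$, show that for all weights $w'$,
\[
\frac{\Phi(w)}{\Phi(w')}\le(4mn^2N^2)^m\le2^{13m^2}\le e^{10m^2}\;.\qedhere
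\]
\end{proof}

\section{Full Algorithm: Proof of Theorem~\ref{thm:main}}\label{sec:full}

Run \textsc{Initialize}. If it returns a subspace, output that subspace if it is dense, and report failure if it is not. If it returns weights $w$, output the result of \textsc{Balance}$(X,w,\eps)$.

\paragraph{Correctness}
Whenever \textsc{Balance} is called, $X$ spans $\R^d$ by Lemma~\ref{lem:lower}. Every subspace that we output has been checked, and every matrix that we output is correct by Proposition~\ref{prop:balance}. By Propositions~\ref{prop:init} and~\ref{prop:balance}, the probability of failure is at most $2^{-m}=2^{-nd}$.

\paragraph{Number of Operations}
\textsc{Initialize} draws $5m^2n$ random bits and then either inverts $H$ or finds $C$. To find $C$, start with all columns and examine them one at a time, discarding a column if the remaining ones are still dependent. This takes $m$ rank computations, and checking that $W$ is dense takes $n+1$ more.

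\textsc{Balance} finds $\lceil10d/\eps\rceil$ by counting. It makes at most $T=O(n^2d^4/\eps^2)$ updates, and each evaluation of the scores needs one $d\times d$ inverse. It then computes $L$ and makes $O(1+\eta^{-1}\log m)$ updates to each $a_k$. By Fact~\ref{fact:gauss}, the total is $\poly(n,d,1/\eps)$ operations.

\paragraph{Bit Complexity}
The entries of $H$ have $O(m+b)$ bits, so the rows $y_j$ have $\poly(m,b)$ bits. At all times, each weight has the form $\|y_j\|_1(1+\eta)^t$ with an integer $0\le t\le T$, and so has $\poly(m,1/\eps,b)$ bits. The scores, the matrix $L$ and the rows $r_k$ are computed directly from $X$ and the current weights, so by Fact~\ref{fact:gauss} they obey a bound of the same form. So does each $a_k$, which is $1/\|r_k\|_1$ times a polynomially bounded power of $1+\eta$. This proves Theorem~\ref{thm:main}.\qed

\section{Conclusions and Open Problems}\label{sec:conc}

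For approximate Forster transforms, the dependence on the input numbers can be removed once, before the iteration begins, by inverting a random matrix. We leave the following questions open.
\begin{itemize}
\item Is there an equally simple deterministic way to find good weights?
\item Starting from good weights, can a standard second-order method reach the $\log(1/\eps)$ dependence of~\cite{DR24} with a comparably short analysis?
\item Does a similar initialization work for operator scaling? Strongly polynomial algorithms for that problem were asked for in~\cite{DTK23}.
\end{itemize}

\end{document}
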